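\documentclass[12pt,reqno]{amsart}
\usepackage{times}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ra}{\longrightarrow}
\newcommand{\la}{\lambda}
\newcommand{\vP}{{\mathbf P}}
\newcommand{\vQ}{{\mathbf Q}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\vw}{{\mathbf w}}
\newcommand{\vx}{{\mathbf x}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\renewcommand{\theenumi}{\roman{enumi}}

\title[Fisher's formula for the Jacobian]%
{A short proof of Fisher's formula for \\ the Jacobian of a genus one curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

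\begin{abstract}
Fisher attached an alternating matrix of quadratic forms to every genus one
normal curve. He characterised it by a minimal free resolution, and showed
that two of its invariants give a Weierstrass equation for the Jacobian. We
give a short proof of both theorems. Odd and even degrees are treated by a
single argument, and the entries of the matrix are computed only for one
nodal curve.
\end{abstract}

\maketitle

\section*{Introduction}

Let $C \subset \PP^{n-1}$ be a {\em genus one normal curve} of degree
$n \ge 3$, that is, a smooth curve of genus one embedded by a complete linear
system of degree $n$. For $n=3$ and $n=4$ classical invariant theory turns
equations for $C$ into an equation for its Jacobian; see \cite{Mc+}. Fisher
did the same for $n=5$ in \cite{g1inv}, and for all $n$ in \cite{F}. His
general formula uses an $n \times n$ alternating matrix $\Omega$ of quadratic
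forms, whose columns are the syzygies of the Jacobian matrix of a higher
secant variety of $C$.

The same matrix occurs in Poisson geometry. Polishchuk \cite{P} deduced from
Fisher's work that $\Omega$ defines the Feigin--Odesskii bracket $q_{n,1}$.
Formulae for this bracket of the kind we use, and the statement that the
equations of the secant variety are central, are older; see
\cite[Section~5]{O} and \cite{OW}. For odd $n$, Radi\v{c}evi\'c \cite{R} has a
version of the formula for the Jacobian that starts from a resolution of the
ideal of $C$. We know of no complete proof of Fisher's two theorems other than
the original one.

We keep the outline of that proof: write down $\Omega$, check that it gives a
complex, apply the Buchsbaum--Eisenbud criterion, and scale the invariants
using a matrix of monomials. Its three longest steps are replaced as follows.

\begin{enumerate}
\item To obtain a complex, \cite[Sections 4 and 6]{F} separates odd and even
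$n$, uses the Heisenberg group, and verifies an extra identity (H2) when $n$
is even. We differentiate one equation in a direction normal to the secant
variety (Proposition~\ref{complex}).
\item Exactness depends on a codimension estimate. For even $n$ this is
obtained in \cite[Section 9.3]{F} by writing each hypersurface in a pencil as
a determinant and studying its singularities, with the help of \cite{pfpres}.
We deduce it for all $n$ from generic smoothness (Proposition~\ref{codim}).
\item To evaluate the invariants, \cite[Sections 7 and 8]{F} finds all entries
of $\Omega$ for a general Weierstrass equation. We only need a nodal cubic,
where the entries come from summing a geometric series (Lemma~\ref{nodal}).
The remaining sums can be done by hand.
\end{enumerate}

The theorems are stated in Section~\ref{sec:stat}. We construct $\Omega$ in
Section~\ref{sec:omega}, and prove the theorems in Sections~\ref{sec:res}
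and~\ref{sec:inv}. Two facts about secant varieties are used, both of which
\cite{F} takes from the literature. One gives the degrees of their equations
and is needed to state the theorems. The other gives their dimensions and
singular loci, and for completeness we prove it in Section~\ref{sec:hsec}.
No result of \cite{F} is assumed.

Except in Corollary~\ref{jac}, the ground field $K$ is algebraically closed
of characteristic~$0$.

\section{Statement of results}
\label{sec:stat}

Let $C \subset \PP^{n-1}$ be a genus one normal curve of degree $n \ge 3$, and
let $R = K[x_1,\ldots,x_n]$. We write $\Sec^k C$ for the closure of the union
of the linear spans of $k$ points of $C$, with $\Sec^0 C = \emptyset$. Put
\[ n = 2r+e \quad \text{with } e \in \{1,2\}, \qquad d = n/e. \]
By \cite[Section 8]{vBH} the homogeneous ideal of $\Sec^r C$ is generated by
$e$ forms $F_1,\ldots,F_e$ of degree $d$. We write $\nabla F$ for the row
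vector of partial derivatives of a form $F$, and $\nabla$ for the $e \times n$
matrix with rows $\nabla F_\alpha$.

The next two theorems are Theorems 1.1 and 1.2 of \cite{F}. The odd and even
cases of the first are $e=1$ and $e=2$.

\begin{Theorem}
\label{thm1}
There is an $n \times n$ alternating matrix of quadratic forms $\Omega$ for
which
\begin{equation}
\label{res}
0 \ra R(-2d)^e \stackrel{\nabla^T}{\ra} R(-d-1)^n
\stackrel{\Omega}{\ra} R(-d+1)^n \stackrel{\nabla}{\ra} R^e
\end{equation}
is a minimal free resolution. Every alternating matrix of quadratic forms
$\Omega'$ with $\nabla \Omega' = 0$ is a scalar multiple of $\Omega$.
\end{Theorem}

Let $\partial_i = \partial/\partial x_i$. For any alternating matrix of
quadratic forms $\Omega$ we set
\begin{align*}
M_{ij} &= \sum_{k,l} (\partial_l \Omega_{ik})(\partial_k \Omega_{jl}), &
\Sigma_4 &= \sum_{i,j,i',j'} (\partial_{i'} \partial_{j'} M_{ij})
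(\partial_i \partial_j M_{i'j'}), \\
N_{ijk} &= \sum_l (\partial_l M_{ij})\, \Omega_{lk}, &
\Sigma_6 &= \sum_{i,j,k,i',j',k'}
(\partial_{i'} \partial_{j'} \partial_{k'} N_{ijk})
(\partial_i \partial_j \partial_k N_{i'j'k'}),
\end{align*}
and
\begin{equation}
\label{c4c6}
c_4(\Omega) = \frac{3(n-2)^2}{2^4 n \binom{n+3}{5}} \, \Sigma_4, \qquad
c_6(\Omega) = \frac{-(n-2)^3}{2^6 n \binom{n+5}{7}} \, \Sigma_6.
\end{equation}

\begin{Theorem}
\label{thm2}
Let $\Omega$ be any matrix as in Theorem~\ref{thm1}.
\begin{enumerate}
\item There is a non-zero regular differential $\omega$ on $C$ with
$\omega = x_j^2 \, d(x_i/x_j)/\Omega_{ij}$ for all $i \ne j$.
\item There is an isomorphism from $C$ to the curve
$y^2 = x^3 - 27 c_4(\Omega) x - 54 c_6(\Omega)$ under which $3\,dx/y$ pulls
back to $\omega$.
\end{enumerate}
\end{Theorem}

The formula for the Jacobian follows by the usual descent argument.

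\begin{Corollary}
\label{jac}
Let $C$ be defined over a field $K_0$ of characteristic $0$, and scale
$\Omega$ to have coefficients in $K_0$. Then the Jacobian of $C$ is
$K_0$-isomorphic to $y^2 = x^3 - 27 c_4(\Omega) x - 54 c_6(\Omega)$.
\end{Corollary}

\begin{proof}
Call this elliptic curve $J$, and let $\gamma : C \to J$ be the isomorphism
over $\overline{K_0}$ given by Theorem~\ref{thm2}. Both differentials are
defined over $K_0$. So for each Galois automorphism $\tau$ the map
$\tau(\gamma)\gamma^{-1}$ preserves $3\,dx/y$, and is therefore a translation.
This makes $C$ a torsor under $J$, and so $J$ is its Jacobian
\cite[Theorems X.3.6 and X.3.8]{Sil}.
\end{proof}

\section{Construction of the matrix}
\label{sec:omega}

For $a,b \in K$ let $E$ be the possibly singular cubic $y^2 = x^3+ax+b$, with
point at infinity $0_E$ and affine co-ordinate ring $A$. Let $f \mapsto f'$ be
the derivation of $A$ with $x' = 2y$ and $y' = 3x^2+a$. Thus
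$df = f' \omega_E$ where $\omega_E = dx/(2y)$. The ring $A$ has basis
\[ (m_0,m_2,m_3,m_4,m_5,\ldots) = (1,x,y,x^2,xy,\ldots), \]
where $m_k$ has a pole of order $k$ at $0_E$. Those $m_k$ with $k \le n$ are a
basis for $V = \LL(n.0_E)$.

We view elements of $A \otimes A$ as functions of two points $P,Q \in E$. Let
$\partial_P$ and $\partial_Q$ be our derivation acting on the first and second
variables, and put
\[ \delta = \partial_P - \partial_Q, \qquad
\sigma = \frac{y_P+y_Q}{x_P-x_Q} = \frac{\delta(x_P-x_Q)}{2(x_P-x_Q)}. \]
For rational functions $f$ and $g$ on $E$ we define
\begin{equation}
\label{def}
\Omega(f,g) = n \sigma h - \delta h, \qquad \text{where }
h = f(P)g(Q) - g(P)f(Q).
\end{equation}
Up to sign this is the map $nB-2A$ of \cite[Section 5]{F}. It also appears in
\cite[Proposition 1]{OW}.

\begin{Lemma}
\label{welldef}
Let $f,g \in V$.
\begin{enumerate}
\item $\Omega(f,g)$ is a symmetric element of $V \otimes V$.
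\item Its restriction to the diagonal $P=Q$ is $(n-2)(f'g-fg')$.
\item The coefficient of $m_k \otimes m_l$ in $\Omega(m_i,m_j)$ is a
polynomial in $a$ and $b$. If $a$ and $b$ have weights $4$ and $6$, then it is
homogeneous of weight $i+j-k-l+1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Each of $\sigma$, $\delta$ and $h$ changes sign when $P$ and $Q$ are swapped,
so $\Omega(f,g)$ is symmetric. Since $h$ vanishes on the diagonal it lies in
the ideal $(x_P-x_Q,\,y_P-y_Q)$, and
\[ \sigma \cdot (x_P-x_Q) = y_P+y_Q, \qquad
\sigma \cdot (y_P-y_Q) = x_P^2+x_Px_Q+x_Q^2+a. \]
Hence $\Omega(f,g) \in A \otimes A$. This argument works over the polynomial
ring $\Z[a,b]$. If $x$ and $y$ have weights $2$ and $3$, then $\sigma$ and
$\delta$ both raise weights by one. This gives (iii). On the diagonal
$\delta h = 2(f'g-fg')$, and $\sigma h = f'g-fg'$ by l'H\^opital's rule. This
gives (ii).

By symmetry, (i) will follow if for each fixed $Q \ne 0_E$ the pole at
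$P = 0_E$ has order at most $n$. The functions $\sigma - y/x$ and
$m_k'/m_k - k y/x$ are regular at $0_E$. (For the second it is enough to check
$m_2 = x$ and $m_3 = y$.) So $n \sigma m_k - m_k'$ differs from
$(n-k)(y/x) m_k$ by a function with a pole of order at most $k$. For $k \le n$
it therefore has a pole of order at most $n$. The remaining term
$\partial_Q h$ of \eqref{def} lies in $V$ as a function of $P$.
\end{proof}

The hyperplane class on $C$ is $n$ times the class of a point. We may
therefore identify $C$ with a smooth $E$, in such a way that the co-ordinates
$x_1,\ldots,x_n$ are a basis for $V$. The symmetric tensors $\Omega(x_i,x_j)$
are bilinear forms on $U = V^* = K^n$. Together they give a symmetric bilinear
map $\beta : U \times U \to \wedge^2 U$, where $\vv \wedge \vw$ is identified
with the alternating matrix $\vv \vw^T - \vw \vv^T$. Our matrix of quadratic
forms is
\[ \Omega = \beta(\vx,\vx), \qquad \vx = (x_1,\ldots,x_n)^T. \]

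For $P \ne 0_E$ let $\vP, \vP' \in U$ be the functionals $f \mapsto f(P)$ and
$f \mapsto f'(P)$. They span the tangent line to $C$ at $P$. By
Lemma~\ref{welldef}(ii) and \eqref{def},
\begin{equation}
\label{values}
\begin{aligned}
\beta(\vP,\vP) &= (n-2)\, \vP' \wedge \vP, \\
\beta(\vP,\vQ) &= n \sigma(P,Q)\, \vP \wedge \vQ - \vP' \wedge \vQ
- \vQ' \wedge \vP \qquad \text{if } x_P \ne x_Q.
\end{aligned}
\end{equation}

Parts (i) and (iii) of the next lemma are in \cite[Section 6]{F}. Part (ii) is
the extra observation that shortens the proof.

\begin{Lemma}
\label{span}
Let $P_1,\ldots,P_r \in E \setminus \{0_E\}$ have distinct $x$-co-ordinates.
Let $T \subset U$ be the span of $\vP_1,\vP'_1,\ldots,\vP_r,\vP'_r$, and let
$\vv = \sum \xi_i \vP_i$ with all $\xi_i \in K^\times$. Then
\begin{enumerate}
\item $\Omega(\vv) \in \wedge^2 T$,
\item $\beta(\vv,\vw) \in T \wedge U$ for all $\vw \in U$,
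\item $\rank \Omega(\vv) = 2r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Each term of $\beta(\vP_i,\vQ)$ in \eqref{values} has a factor $\vP_i$ or
$\vP_i'$. The vectors $\vQ$ for general $Q$ span $U$, so this proves (ii). We
also have
\[ \Omega(\vv) = n \sum_i \xi_i^2 \, \vP'_i \wedge \vP_i
- 2 \sum_{i,j} \xi_i \xi_j \, \vP'_i \wedge \vP_j
+ (\text{terms in } \vP_i \wedge \vP_j), \]
which proves (i). Since $2r<n$, Riemann--Roch shows that the $2r$ vectors
$\xi_i \vP'_i$ and $\xi_i \vP_i$ are a basis for $T$. In this basis
$\Omega(\vv)$ has matrix
$\left(\begin{smallmatrix} 0 & \Xi \\ -\Xi & * \end{smallmatrix}\right)$,
where $\Xi$ is obtained from $nI_r$ by subtracting $2$ from every entry. The
eigenvalues of $\Xi$ belong to $\{n,n-2r\}$, so $\Xi$ is invertible.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}
\label{sec:res}

We use the following standard fact, proved in Section~\ref{sec:hsec}.

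\begin{Lemma}
\label{sec}
If $1 \le k < n/2$ then $\Sec^k C$ is irreducible of dimension $2k-1$, and its
singular locus is $\Sec^{k-1} C$.
\end{Lemma}

Let $S \subset U$ be the affine cone over $\Sec^r C$. It has codimension $e$,
and its tangent space at $\vv$ is $\ker \nabla(\vv)$. Its singular locus is
the set of $\vv \in S$ with $\rank \nabla(\vv) < e$, and has dimension at most
$2r-2$.

Since $C$ is irreducible and spans $\PP^{n-1}$, a matrix that has almost every
point of $C$ as an eigenvector is a scalar matrix. We use this twice.

\begin{Lemma}
\label{rigid}
Let $B$ be an $n \times n$ matrix over $K$. If $\nabla(\vv) B \vv = 0$ for all
$\vv \in S$, then $B$ is a scalar matrix.
\end{Lemma}

\begin{proof}
The vector field $B\vx$ preserves the ideal of $S$. As we are in
characteristic $0$, this means that $B$ is in the Lie algebra of the
stabiliser $G \subset \GL_n$ of $S$. Taking singular loci repeatedly, we see
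from Lemma~\ref{sec} that $G$ preserves $C$. Only scalars act trivially on
$C$. Only finitely many automorphisms of $C$ preserve the hyperplane class,
since a translation that does so has order dividing $n$. So the scalars have
finite index in $G$.
\end{proof}

\begin{Proposition}
\label{complex}
We have $\Omega \nabla^T = 0$, and hence $\nabla \Omega = 0$.
\end{Proposition}

\begin{proof}
Let $F$ be one of the $F_\alpha$. Take $\vv$ and $T$ as in Lemma~\ref{span},
with $\vv$ a smooth point of $S$. Such points are dense in $S$. Varying the
$\xi_i$ and the $P_i$ shows that $T \subset \ker \nabla(\vv)$. So by
Lemma~\ref{span}(i) the vector $\Omega\, (\nabla F)^T$ vanishes on $S$. Its
entries have degree $d+1$, and therefore
\begin{equation}
\label{key}
\Omega\, (\nabla F)^T = \sum_{\alpha=1}^e F_\alpha \, B_\alpha \vx
\end{equation}
for some constant $n \times n$ matrices $B_\alpha$.

We differentiate \eqref{key} at $\vv$ in an arbitrary direction $\vw \in U$.
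Writing $H$ for the Hessian matrix of $F$, and using $F_\alpha(\vv) = 0$, we
get
\[ 2 \beta(\vv,\vw)\, \nabla F(\vv)^T + \Omega(\vv) H(\vv) \vw
= \sum_{\alpha=1}^e \big( \nabla F_\alpha(\vv) \vw \big) B_\alpha \vv. \]
The first term on the left lies in $T$, because $\beta(\vv,\vw) \in T \wedge U$
and $\nabla F(\vv)$ kills $T$. The second lies in $T$ because
$\Omega(\vv) \in \wedge^2 T$. Since $\nabla(\vv)$ has rank $e$, we can choose
$\vw$ so that the right hand side is any given $B_\alpha \vv$. Thus
$B_\alpha \vv \in T \subset \ker \nabla(\vv)$, and by Lemma~\ref{rigid} each
$B_\alpha$ is a scalar matrix.

Now \eqref{key} reads $\Omega\, (\nabla F)^T = \Phi \vx$ for some form $\Phi$.
As $\Omega$ is alternating, Euler's identity gives
$0 = (\nabla F)\, \Omega\, (\nabla F)^T = \deg(F)\, F \Phi$. Hence $\Phi = 0$.
\end{proof}

In the language of Poisson geometry, the differentiation above is close to a
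computation of the conormal Lie algebra at $\vv$. For the induced bracket on
projective space these Lie algebras are determined in \cite{MP} by means of
vector bundles.

\begin{Proposition}
\label{codim}
The locus $X = \{\vv \in U : \rank \nabla(\vv) < e\}$ has codimension at
least $3$.
\end{Proposition}

\begin{proof}
This is the critical locus of $\varphi = (F_1,\ldots,F_e) : U \to K^e$. By
generic smoothness \cite[Proposition III.10.6]{H} the closure of $\varphi(X)$
has dimension at most $e-1$. Each irreducible component $Y$ of $X$ is a cone,
so the fibre $Y \cap S$ of $\varphi|_Y$ over $0$ is non-empty. This fibre lies
in the singular locus of $S$. Therefore
\[ \dim Y \le \dim (Y \cap S) + (e-1) \le (2r-2)+(e-1) = n-3. \qedhere \]
\end{proof}

The device of intersecting with $S$ is applied in \cite[Section 9.3]{F} to four
special members of the pencil. Generic smoothness makes it unnecessary to
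identify those members, or to study the others. The deduction of exactness is
now as in \cite[Section 4]{F}.

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Proposition~\ref{complex} the sequence \eqref{res} is a complex. Over the
field $K(x_1,\ldots,x_n)$ the matrix $\nabla$ has rank $e$. So by
Lemma~\ref{span}(iii) the matrix $\Omega$ has rank $2r$ and image
$\ker \nabla$. Pl\"ucker co-ordinates for this subspace are given both by the
coefficients of $\Omega^{\wedge r}$ and by the signed $e \times e$ minors of
$\nabla$. The former are therefore a fixed non-zero rational function times
the latter. This function is a polynomial, since by Proposition~\ref{codim}
the minors have no common factor. Its degree is $2r - e(d-1) = 0$. It follows
that $\rank \Omega(\vv) < 2r$ if and only if $\vv \in X$.

The Buchsbaum--Eisenbud criterion \cite[Theorem 20.9]{E} says that a complex
$0 \to G_3 \to G_2 \to G_1 \to G_0$ of finite free $R$-modules is exact if,
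for $k = 1,2,3$, the ranks of the maps into and out of $G_k$ add up to
$\rank G_k$, and the map out of $G_k$ drops rank only in codimension at least
$k$. In \eqref{res} the maps have ranks $e,2r,e$ and each drops rank precisely
on $X$. So \eqref{res} is exact. It is minimal because all matrix entries are
forms of positive degree.

Finally let $\Omega'$ be as in the statement. By exactness
$\Omega' = \Omega B$ for a constant matrix $B$, and transposing gives
$\Omega' = B^T \Omega$. By \eqref{values} the image of $\Omega(\vP)$ is the
plane spanned by $\vP$ and $\vP'$. The alternating matrix
$\Omega'(\vP) = \Omega(\vP) B$ has image inside this plane, and so is a
multiple of $\Omega(\vP)$. Hence $B^T$ acts on the plane as a scalar. In
particular every $\vP$ is an eigenvector of $B^T$, and so $B$ is a scalar
matrix.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}
\label{sec:inv}

Write $\Omega_{ij} = \sum_{k,l} \Omega_{ij}^{kl} x_k x_l$ with
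$\Omega_{ij}^{kl} = \Omega_{ij}^{lk}$. By their definition $c_4$ and $c_6$ are
linear combinations of complete contractions of four, respectively six, copies
of this tensor, each lower index being summed against an upper one. This has
two consequences.

\begin{enumerate}
\item[(a)] They do not depend on the choice of basis for $V$.
\item[(b)] Let $w$ be any integer valued function on the set of indices, and
give $\Omega_{ij}^{kl}$ the {\em $w$-degree} $w(k)+w(l)-w(i)-w(j)$. Then each
monomial in $c_4$ or $c_6$ has total $w$-degree zero.
\end{enumerate}

Let $\Omega_{a,b}$ be the matrix given by Lemma~\ref{welldef}, where $E$ is
again allowed to be singular. We take the basis $(m_k)$ and put $w(k)=k$. By
(b) and Lemma~\ref{welldef}(iii), the invariants of $\Omega_{a,b}$ are
polynomials in $a$ and $b$, homogeneous of weights $4$ and $6$. So
\begin{equation}
\label{linear}
c_4(\Omega_{a,b}) = \kappa_4 \, a, \qquad c_6(\Omega_{a,b}) = \kappa_6 \, b,
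\end{equation}
where $\kappa_4$ and $\kappa_6$ depend only on $n$. We find these constants
from a nodal curve.

Let $p \mapsto \la_p$ be the odd function on $\Z/n\Z$ with $\la_0 = 0$ and
$\la_p = n-2p$ for $0<p<n$. Let
$\Lambda = (\la_{i-j}\, x_i x_j)_{0 \le i,j < n}$. Up to sign, this is the
matrix reached by another route in \cite[Section 8]{F}, where a rescaling of
the variables plays the part of (b).

\begin{Lemma}
\label{nodal}
If $(a,b) = (-1/48,\,1/864)$ then $\Omega_{a,b}$ has the same invariants $c_4$
and $c_6$ as $\Lambda$.
\end{Lemma}

\begin{proof}
The curve $E$ is $y^2 = (x-\frac{1}{12})^2(x+\frac16)$. It is parametrised by
\[ x = \frac{1}{12} + \frac{t}{(t-1)^2}, \qquad
y = \frac{t}{2} \, \frac{dx}{dt} = -\frac{t(t+1)}{2(t-1)^3}, \]
so that $f' = t \, df/dt$. The point $0_E$ is $t=1$, and both $t=0$ and
$t=\infty$ map to the node. Put $z_k = t^k/(t-1)^n$ for $0 \le k \le n$. The
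elements of $V$ are linear combinations of the $z_k$ that take the same value
at $0$ and $\infty$. Counting dimensions, we see that $V$ has basis
\[ x_0 = z_0 + (-1)^n z_n, \qquad x_k = z_k \quad (0<k<n). \]

Let $t$ and $u$ be the parameters of $P$ and $Q$. Then
\[ \delta = t \frac{\partial}{\partial t} - u \frac{\partial}{\partial u},
\qquad x_P - x_Q = \frac{(t-u)(1-tu)}{(t-1)^2(u-1)^2}. \]
Let $\rho = (t-1)^{-n}(u-1)^{-n}$. Since $\delta(tu) = 0$, the second formula
for $\sigma$ gives
\[ n\sigma = \frac{n(t+u)}{2(t-u)} + \frac{\delta \rho}{\rho}. \]
We apply \eqref{def} with $h = \rho \, (t^iu^j - t^ju^i)$, where
$0 \le j < i \le n$. The terms in $\delta \rho$ cancel, leaving
\[ \Omega(z_i,z_j) = \rho \left( \frac{n}{2}(t+u)
\frac{t^iu^j - t^ju^i}{t-u} - (i-j)(t^iu^j + t^ju^i) \right). \]
As a quadratic form in $z_0,\ldots,z_n$ this is
\begin{equation}
\label{geom}
\Omega(z_i,z_j) = \big(n-2(i-j)\big) z_i z_j
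+ n \sum_{j<k<i} z_k z_{i+j-k}.
\end{equation}
For $0<i<n$ the first terms of $\Omega(z_i,z_0)$ and
$\Omega(z_i,z_n) = -\Omega(z_n,z_i)$ both have coefficient $n-2i$. In
$\Omega(x_i,x_0)$ they therefore combine to give $(n-2i)x_ix_0$. So the first
terms in \eqref{geom} make up the matrix $\Lambda$.

Now take $w(k) = k(n-k)$. This is strictly concave and has $w(0)=w(n)$. So the
terms of $\Omega_{a,b}$ coming from the sums in \eqref{geom} have positive
$w$-degree, while those of $\Lambda$ have $w$-degree zero. By (b) only the
latter contribute to $c_4$ and $c_6$.
\end{proof}

The next lemma is \cite[Lemma 8.4]{F}. We begin in the same way, and then use
the cyclic symmetry of $\Lambda$ to shorten the calculation.

\begin{Lemma}
\label{lambda}
We have $c_4(\Lambda) = (n-2)^4$ and $c_6(\Lambda) = -(n-2)^6$.
\end{Lemma}

\begin{proof}
The definitions give $M_{ij} = \mu_{i-j}\, x_ix_j$ and
$N_{ijk} = \nu_{ijk}\, x_ix_jx_k$, where
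\[ \mu_p = \mu_{-p} = \Big( \sum_{k \in \Z/n\Z} \la_{k+p}\la_k \Big)
- \la_p^2, \qquad \nu_{ijk} = \mu_{i-j}(\la_{i-k}+\la_{j-k}). \]
A term of $\Sigma_4$ or $\Sigma_6$ vanishes unless its primed indices are a
rearrangement of its unprimed ones. Hence
\begin{equation}
\label{sigmas}
\Sigma_4 = 4 \sum_{i \le j} \mu_{j-i}^2, \qquad
\Sigma_6 = 4 \sum_{i \le j \le k} (\nu_{ijk}+\nu_{jki}+\nu_{kij})^2.
\end{equation}

We have $\mu_0 = \sum \la_k^2 = n(n-1)(n-2)/3$. Suppose $p+q=n$ with $p,q>0$.
Then $\la_{k+p}-\la_k$ equals $-2p$ for $0<k<q$, equals $2q$ for $q<k<n$, and
equals $\la_p = q-p$ for $k=0,q$. Therefore
\begin{align*}
\mu_p &= \mu_0 - \tfrac12 \textstyle\sum_k (\la_{k+p}-\la_k)^2 - \la_p^2 \\
&= \mu_0 - 2p^2(q-1) - 2q^2(p-1) - 2(q-p)^2 \\
&= \tfrac13 (n-2) \big( n(n-1) - 6pq \big).
\end{align*}
The last expression is also correct when $pq=0$. So for $0 \le p \le n$ the
function $\mu_p$ is a quadratic in $p$ with leading coefficient $2(n-2)$.

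Given $i \le j \le k$, put $p=j-i$, $q=k-j$ and $s=n-p-q$. Then
\[ \nu_{ijk}+\nu_{jki}+\nu_{kij}
= \la_p(\mu_q-\mu_s) + \la_q(\mu_s-\mu_p) + \la_s(\mu_p-\mu_q). \]
We may replace $\la_p$ by $n-2p$ here, since they differ only if
$p \in \{0,n\}$, and in that case $\mu_q=\mu_s$. The same goes for $\la_q$ and
$\la_s$. The expression then becomes a Vandermonde determinant, equal to
$\pm 4(n-2)(p-q)(q-s)(s-p)$.

In the first sum in \eqref{sigmas} the value $j-i=p$ occurs $n-p$ times. In
the second the triple $(p,q,s)$ occurs $s$ times. By symmetry these
multiplicities can be replaced by their averages $n/2$ and $n/3$. So
\[ \Sigma_4 = \tfrac29 \, n(n-2)^2 \, T_4(n), \qquad
\Sigma_6 = \tfrac{64}{3} \, n(n-2)^2 \, T_6(n), \]
where, summing over non-negative integers,
\begin{align*}
T_4(n) &= \sum_{p+q=n} \big( (p+q)(p+q-1) - 6pq \big)^2, \\
T_6(n) &= \sum_{p+q+s=n} (p-q)^2(q-s)^2(s-p)^2.
\end{align*}
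We claim that $T_4(n) = 24\binom{n+3}{5}$ and $T_6(n) = 24\binom{n+5}{8}$. The
standard identity
\[ \sum_{p_1+\cdots+p_m=n} \binom{p_1}{k_1} \cdots \binom{p_m}{k_m}
= \binom{n+m-1}{k_1+\cdots+k_m+m-1} \]
shows that $T_4$ is a polynomial of degree at most $5$ vanishing at $-1$, and
that $T_6$ is a polynomial of degree at most $8$ vanishing at $-1$ and $-2$.
The claim therefore follows from these values:
\[ \begin{array}{c|ccccccc}
n & 0 & 1 & 2 & 3 & 4 & 5 & 6 \\ \hline
T_4(n) & 0 & 0 & 24 & 144 & 504 & & \\
T_6(n)/6 & 0 & 0 & 0 & 2^2 & 6^2 & 12^2+6^2 & 20^2+16^2+2^2
\end{array} \]
(The last row has one square for each set of three distinct non-negative
integers with sum $n$.) Since $8\binom{n+5}{8} = (n-2)\binom{n+5}{7}$, we
obtain
\[ \Sigma_4 = \frac{16}{3} \, n(n-2)^2 \binom{n+3}{5}, \qquad
\Sigma_6 = 64 \, n(n-2)^3 \binom{n+5}{7}. \]
Substituting in \eqref{c4c6} proves the lemma.
\end{proof}

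\begin{proof}[Proof of Theorem~\ref{thm2}]
Identify $C$ with $E$ as in Section~\ref{sec:omega}. By the last part of
Theorem~\ref{thm1} we have $\Omega = \frac{\theta}{n-2}\, \Omega_{a,b}$ for
some $\theta \in K^\times$. Lemma~\ref{welldef}(ii) says that
$\Omega_{ij} = \theta (x_i'x_j - x_ix_j')$ on $C$. This proves (i), with
$\omega = \omega_E/\theta$.

By \eqref{linear} and the last two lemmas, $\kappa_4 = -48(n-2)^4$ and
$\kappa_6 = -864(n-2)^6$. Hence
\[ -27 c_4(\Omega) = (6\theta)^4 a, \qquad -54 c_6(\Omega) = (6\theta)^6 b. \]
So $(x,y) \mapsto ((6\theta)^2 x, (6\theta)^3 y)$ is an isomorphism from $E$
to the curve in (ii). It pulls back $3\,dx/y$ to $dx/(2\theta y) = \omega$.
\end{proof}

\section{Higher secant varieties}
\label{sec:hsec}

Lemma~\ref{sec} is well known; see \cite[Section 1]{B} and
\cite[Proposition 8.15]{vBH}. We give a version of the usual secant bundle
argument, which needs little more than Riemann--Roch.

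\begin{proof}[Proof of Lemma~\ref{sec}]
Let $D$ be an effective divisor on $C$ of degree less than $n$, and trivialise
$\OO(1)$ near $D$. By Riemann--Roch the linear forms on $\PP^{n-1}$ map onto
the ring $\OO_D$. So the points of the linear span $\overline{D}$ are the
non-zero functionals on $\OO_D$, up to scalars. The pairs $(D,z)$ with
$\deg D = k$ and $z \in \overline{D}$ form a $\PP^{k-1}$-bundle $W$ over the
$k$th symmetric power of $C$. This is a smooth irreducible projective variety
of dimension $2k-1$, and $\Sec^k C$ is its image under
$\pi : (D,z) \mapsto z$.

Suppose that $(D,z) \in W$ and that $z$ is not in the span of any proper
subdivisor of $D$. This holds for general $(D,z)$, and whenever
$z \notin \Sec^{k-1} C$. We claim that $\pi^{-1}(z)$ is a single reduced
point. Let $(D',z)$ be another point of the fibre. Since $2k<n$, we may view
$z$ as a functional on $\OO_{D+D'}$. It kills the ideals of $D$ and $D'$, and
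hence their sum, which is the ideal of $\gcd(D,D')$. So $D'=D$.

Next let $f$ be an equation for $D$ near its support. A tangent vector to the
fibre is a first order deformation $f+\varepsilon g = 0$ of $D$ whose span
contains $z$. This deformation lies inside $2D$, since
$(f+\varepsilon g)(f-\varepsilon g) = f^2$. As a functional on $\OO_{2D}$,
extended linearly over $K[\varepsilon]$, the point $z$ kills all multiples of
$f+\varepsilon g$. So it kills the ideal $(f,g)$, which defines a subdivisor
of $D$. Hence $g \in (f)$ and the deformation is trivial. This proves the
claim.

It follows that $\dim \Sec^k C = 2k-1$. It also follows that the proper map
$\pi$ is a closed immersion over $\PP^{n-1} \setminus \Sec^{k-1} C$, so that
$\Sec^k C$ is smooth there. If instead $z \in \Sec^{k-1} C$, then $\Sec^k C$
contains all lines joining $z$ to points of $C$. Its tangent space at $z$ is
then the whole of $\PP^{n-1}$, and so $z$ is a singular point.
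\end{proof}

\end{document}
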